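\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\yb}[1]{\llbracket #1\rrbracket}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Yang-Baxter Groupoids]{The Universal Six-Vertex Yang-Baxter Groupoid and its Colored Analogs}
\author{Claude}
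\date{Autonomous unpublished manuscript}

\begin{abstract}
Bump and Naprienko showed that the Yang-Baxter equations among six-vertex
matrices in general position are the compositions in a groupoid. We remove the
general position hypothesis. By restricting an action groupoid we obtain one
irreducible groupoid, with object set $\PP^1\times\PP^1$, that contains their
free-fermionic, non-free-fermionic and five-vertex groupoids. It accounts for
every Yang-Baxter equation among six-vertex matrices that are invertible or have
singular middle block. This range is optimal: apart from families of singular
diagonal matrices, every groupoid parametrized six-vertex Yang-Baxter equation
factors through this one.

For ice-type models with $n\geqslant3$ colors we construct a groupoid that
accounts for all Yang-Baxter equations with nonzero weights. This answers a
question of Addona et al. Finally, the associativity conjectured by Brubaker,
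Bump and Friedberg is proved for invertible ice-type matrices with any number of
colors, and is shown to fail for general matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\CC^n$. For $r\in\End(V\otimes V)$ write $r_{12}=r\otimes I_V$ and
$r_{23}=I_V\otimes r$, and put
\[ \yb{u,w,v}=u_{12}w_{23}v_{12}-v_{23}w_{12}u_{23}. \]
Following Bump and Naprienko~\cite{BN}, a map $\pi$ from a groupoid to
$\End(V\otimes V)$ is a \textit{groupoid parametrized Yang-Baxter equation} if
$\yb{\pi(g),\pi(g\star h),\pi(h)}=0$ whenever $g\star h$ is defined.

The main theorem of~\cite{BN}, which builds on Naprienko~\cite{Nap}, gives such a
map that accounts for the Yang-Baxter equations among six-vertex matrices in
general position. Its groupoid is the disjoint union of the free-fermionic group
$\GL(2)\times\GL(1)$ of \cite{KBI,BBF} and a groupoid $\GG_{\mathrm{nf}}$
obtained by blowing up boundary components. Five-vertex matrices require separate
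groupoids, and the rest of the boundary is left open. The authors ask whether
there is a uniform construction, for example as an action groupoid, and they
expect Yang-Baxter groupoids to exist in other models. We will settle the
six-vertex case completely, then pass to any number of colors.

\subsection{The Six-Vertex Model}

As in \cite{BN}, let $S$ be the set of \textit{six-vertex matrices}
\[ u=\begin{pmatrix} a_1&&&\\ &c_1&b_1&\\ &b_2&c_2&\\ &&&a_2\end{pmatrix},
   \qquad c_1c_2\neq0 . \]
We write $a_1(u)$, etc., when the matrix must be named, and we put
\[ C=c_1c_2,\qquad D=c_1c_2-b_1b_2,\qquad N=a_1a_2-D. \]
A solution of $\yb{u,w,v}=0$ is \textit{normalized} if $c_i(w)=c_i(u)c_i(v)$ for
$i=1,2$. Any solution in $S$ becomes normalized after rescaling $w$. Let
\[ S^\dagger=\{u\in S\mid u\text{ is invertible or }D(u)=0\}. \]
Thus $u\notin S^\dagger$ exactly when $a_1a_2=0$ and $D\neq0$.

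\begin{thmA}
There is an irreducible algebraic groupoid $\GG$ with object map
$\Delta:\GG\to\PP^1\times\PP^1$, the restriction of an action groupoid, and a
groupoid parametrized Yang-Baxter equation $\pi:\GG\to S$ with image $S^\dagger$,
having the following properties.
\begin{enumerate}
\item[(i)] Matrices $u,w,v\in S^\dagger$ form a normalized solution of
$\yb{u,w,v}=0$ if and only if $u=\pi(g)$, $v=\pi(h)$ and $w=\pi(g\star h)$ for some
composable $g,h\in\GG$.
\item[(ii)] If $u\in S^\dagger$ and neither $N/a_1b_1$ nor $N/a_2b_2$ is $0/0$ at
$u$, then $u=\pi(g)$ for exactly one $g$, and $\Delta(g)=(N/a_1b_1,N/a_2b_2)$. For
two such arrows $g,h$, the equation $\yb{\pi(g),w,\pi(h)}=0$ has a solution
$w\in S$ if and only if $g\star h$ is defined, and then $w$ is a multiple of
$\pi(g\star h)$.
\item[(iii)] Let $\rho:\HH\to S$ be any groupoid parametrized Yang-Baxter equation
with $\HH$ connected. Either all values of $\rho$ are singular diagonal matrices,
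or there is a homomorphism $\Phi:\HH\to\GG$ such that $\rho(g)$ is a multiple of
$\pi(\Phi(g))$ for every $g$.
\end{enumerate}
\end{thmA}

One might hope to replace $S^\dagger$ by $S$ in (i). This is impossible for any
groupoid. Every $u$ satisfies $\yb{u,u,I}=0$, but by (iii) a nondiagonal matrix
outside $S^\dagger$ is not a value of any $S$-valued groupoid parametrized
Yang-Baxter equation. The solutions involving such matrices are described in
Proposition~\ref{prop:linear}.

The idea is that the Yang-Baxter equation amounts to the multiplicativity of two
$2\times2$ matrices. These coincide in the free-fermionic case, where one recovers
the group law of \cite{KBI,BBF}. Their entries include the dual weights
$a_i^\ast=D/a_i$ of \cite{Nap,BN}, which we treat as independent coordinates. No
limiting argument is then needed at the boundary.

\subsection{Colored Models}

Call the basis indices $1,\dots,n$ \textit{colors}, and let $E_{ij}$ be the matrix
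units. An \textit{ice-type matrix} has the form
\[ u=\sum_i a_i\,E_{ii}\otimes E_{ii}
 +\sum_{i\neq j}\bigl(b_{ij}\,E_{ij}\otimes E_{ji}+c_{ij}\,E_{ii}\otimes E_{jj}\bigr). \]
Let $S_n$ be the set of those with all $c_{ij}\neq0$. Then $S_2=S$, with
$b_1=b_{12}$, $b_2=b_{21}$, $c_1=c_{12}$ and $c_2=c_{21}$.

\begin{thmB}
For $n\geqslant3$ there is a groupoid $\GG_n$, whose objects are the points of an
explicit intersection of quadrics, and a groupoid parametrized Yang-Baxter equation
$\pi:\GG_n\to S_n$ under which a nondiagonal matrix has at most one preimage. Let
$u,w,v\in S_n$ be nondiagonal, and suppose that at least one of them has all
$b_{ij}\neq0$. Then $\yb{u,w,v}=0$ if and only if $u=\pi(g)$ and $v=\pi(h)$, where
$g\star h$ is defined and $w$ is a multiple of $\pi(g\star h)$.
\end{thmB}

The matrices that occur here are known. They are the weights of Perk and
Schultz~\cite{PS}, with diagonal twists as in Perk and Au-Yang~\cite{PAY}, and
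their rational limits (Proposition~\ref{prop:ps}). Differentiable one-parameter
families of ice-type solutions were studied in \cite{Vie,VLS}. What Theorem~B adds
is that no other solutions exist, even as isolated triples.

The closest earlier result is due to Addona et al.~\cite{Add}. For $w$ and $v$ with
nonzero weights, they give $4n^3-11n^2+7n$ conditions that are necessary and
sufficient for the existence of $u$. They ask whether these can be separated into
invariants of $w$ and of $v$, and how their solutions compare with those of Perk and
Schultz. Corollary~\ref{cor:separate} and Proposition~\ref{prop:ps} give the answers.

For $n\geqslant3$ we do not classify the solutions in which each of the three
matrices has a vanishing $b$-weight. Some of these lie outside $\GG_n$
(Remark~\ref{rem:xxc}). Associativity, however, needs no hypothesis on the
$b$-weights.

\begin{thmC}
Let $n\geqslant2$, and let $r^{pq}\in S_n$ be invertible for
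$1\leqslant p<q\leqslant4$. If three of the four equations
$\yb{r^{pq},r^{ps},r^{qs}}=0$, $p<q<s$, are true, then so is the fourth.
\end{thmC}

Brubaker, Bump and Friedberg \cite[Section 2]{BBF} argued heuristically that any
composition law defined by the Yang-Baxter equation should be associative; see
also~\cite{Nap}. Theorem~C proves this for invertible matrices in $S_n$.
Example~\ref{ex:counter} shows that it is false in general, even for a connected
family.

\section{Groupoids}

We use the conventions of \cite{BN}. The inverse of an arrow $g$ is $g'$, its source
is $\Delta(g)$, and its target is $\Delta(g')$. So $g\star h$ is defined when
$\Delta(g)=\Delta(h')$. A groupoid is \textit{connected} if any two objects are
joined by an arrow. Every groupoid is a disjoint union of connected ones.

Suppose that a group $G$ acts on a set $X$, and let $M$ be any subset of $X$. The
\textit{restriction to $M$ of the action groupoid} is
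\[ \{(g,m)\in G\times M\mid gm\in M\}, \]
with $\Delta(g,m)=m$, $(g,hm)\star(h,m)=(gh,m)$ and $(g,m)'=(g^{-1},gm)$. The
groupoid axioms are inherited from $G$.

\section{Yang-Baxter equation for ice-type models}

Throughout, $i,j,k$ denote distinct colors. For $u\in S_n$ put
\[ C_{ij}=c_{ij}c_{ji},\qquad P_{ijk}=\frac{c_{ij}c_{jk}}{c_{ik}}, \]
and note that
\begin{equation}\label{eq:PP}
 P_{ijk}P_{jik}=C_{ij},\qquad P_{ijk}P_{ikj}=C_{jk}.
\end{equation}
The following equations are a form of those in \cite{BN,Add}.

\begin{lemma}\label{lem:eqs}
Let $u,w,v\in S_n$ and $\lambda_{ij}=c_{ij}(w)/(c_{ij}(u)c_{ij}(v))$. Then
$\yb{u,w,v}=0$ if and only if $\lambda_{ij}=\lambda_{ji}$ and
\begin{gather}
a_i(w)=\lambda_{ij}\bigl(a_i(u)a_i(v)-b_{ji}(u)b_{ij}(v)\bigr),\label{e1}\\
a_i(u)b_{ij}(w)-b_{ij}(u)a_i(w)=\lambda_{ij}C_{ij}(u)b_{ij}(v),\label{e2}\\
a_i(v)b_{ji}(w)-b_{ji}(v)a_i(w)=\lambda_{ij}C_{ij}(v)b_{ji}(u),\label{e3}\\
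b_{ij}(w)b_{kj}(v)=b_{kj}(w)b_{ij}(v),\qquad
b_{ij}(w)b_{ik}(u)=b_{ik}(w)b_{ij}(u),\label{e4}\\
b_{ij}(w)=\lambda_{jk}P_{ijk}(u)b_{ij}(v)+\lambda_{ik}b_{ij}(u)P_{jik}(v),\label{e5}\\
b_{ij}(w)=\lambda_{jk}P_{kji}(u)b_{ij}(v)+\lambda_{ik}b_{ij}(u)P_{kij}(v),\label{e6}\\
(\lambda_{jk}-\lambda_{ij})P_{ijk}(u)P_{ijk}(v)
 =\lambda_{ik}\bigl(b_{kj}(u)b_{jk}(v)-b_{ij}(u)b_{ji}(v)\bigr).\label{e7}
\end{gather}
\end{lemma}

\begin{proof}
Index the rows and columns by words of three colors. An entry vanishes unless its
two words are rearrangements of each other. In each product below, the three factors
are weights of $u$, $w$, $v$, in that order.
\begin{equation}\label{table}
\begin{array}{|c|c|l|l|}\hline
\text{row}&\text{column}&u_{12}w_{23}v_{12}&v_{23}w_{12}u_{23}\\ \hline
iij&iij&a_ic_{ij}a_i&c_{ij}a_ic_{ij}+b_{ji}c_{ij}b_{ij}\\
iij&iji&a_ib_{ij}c_{ij}&b_{ij}a_ic_{ij}+c_{ji}c_{ij}b_{ij}\\
iji&iij&c_{ij}b_{ji}a_i&c_{ij}a_ib_{ji}+b_{ji}c_{ij}c_{ji}\\
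iji&iji&c_{ij}c_{ji}c_{ij}+b_{ij}a_ib_{ji}&c_{ji}c_{ij}c_{ji}+b_{ij}a_ib_{ji}\\
ijk&kij&c_{ij}b_{jk}b_{ik}&c_{ij}b_{ik}b_{jk}\\
ijk&jki&b_{ij}b_{ik}c_{jk}&b_{ik}b_{ij}c_{jk}\\
ijk&jik&c_{ij}c_{jk}b_{ij}+b_{ij}c_{ik}c_{ji}&c_{ik}b_{ij}c_{jk}\\
ijk&ikj&c_{ij}b_{jk}c_{ik}&b_{jk}c_{ij}c_{jk}+c_{kj}c_{ik}b_{jk}\\
ijk&ijk&c_{ij}c_{jk}c_{ij}+b_{ij}c_{ik}b_{ji}&c_{jk}c_{ij}c_{jk}+b_{kj}c_{ik}b_{jk}\\ \hline
\end{array}
\end{equation}
The entries $(jii,jii)$, $(iji,jii)$ and $(jii,iji)$ give the first three equations
with $c_{ij}$ and $c_{ji}$ interchanged. All remaining entries agree identically. The
fourth line says that $\lambda_{ij}=\lambda_{ji}$. After dividing by $c$-weights and
renaming colors, the other lines are (\ref{e1})--(\ref{e7}), in order.
\end{proof}

\section{Preparations for the Six-Vertex Groupoid}

In this section and the next, $n=2$. Only (\ref{e1})--(\ref{e3}) occur, and a
solution is normalized when $\lambda_{12}=1$.

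A \textit{frame} on $u\in S$ is a pair of numbers $a_1^\ast,a_2^\ast$ with
$a_1a_1^\ast=a_2a_2^\ast=D$. A frame exists if and only if $u\in S^\dagger$, and it is
unique if $a_1a_2\neq0$. To a framed matrix we attach
\begin{equation}\label{eq:M}
 M_1=\begin{pmatrix}a_1&-b_2\\ b_1&a_1^\ast\end{pmatrix},\qquad
 M_2=\begin{pmatrix}a_2^\ast&-b_2\\ b_1&a_2\end{pmatrix}.
\end{equation}
Both have determinant $C$. This identifies the framed matrices with the subset $Z$,
defined by requiring $M_1-M_2$ to be diagonal, of the group
\[ G=\{(M_1,M_2,c_1,c_2)\in\GL(2)^2\times\GL(1)^2\mid\det M_1=\det M_2=c_1c_2\}. \]
Let $\pi:Z\to S^\dagger$ be the map that forgets the frame.

\begin{proposition}\label{prop:linear}
Let $u,w,v\in S$ satisfy $c_i(w)=c_i(u)c_i(v)$ for $i=1,2$. Then $\yb{u,w,v}=0$ if and
only if for each $i\in\{1,2\}$, with $j=3-i$, one of the following holds.
\begin{enumerate}
\item[(R)] There are $a_i^\ast(u),a_i^\ast(w),a_i^\ast(v)$, each satisfying
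$a_ia_i^\ast=D$, with $M_i(w)=M_i(u)M_i(v)$.
\item[(X)] $a_i(u)=a_i(w)=b_i(v)=0$ and $a_i(v)b_j(w)=C(v)b_j(u)$.
\item[(Y)] $a_i(v)=a_i(w)=b_j(u)=0$ and $a_i(u)b_i(w)=C(u)b_i(v)$.
\end{enumerate}
If $\yb{u,w,v}=0$ and $u,w,v\in S^\dagger$, then \textup{(R)} holds for both $i$.
\end{proposition}

\begin{proof}
We show that the three equations (\ref{e1})--(\ref{e3}) with a given $i$ are
equivalent to the alternative with that $i$. We may take $i=1$, since conjugation by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ turns $M_2$ into $M_1$ with
the subscripts interchanged.

When the matrices $M=M_1$ are defined, the three equations read
\begin{equation}\label{eq:entries}
\begin{gathered}
 M(w)_{11}=(M(u)M(v))_{11},\qquad M(v)_{21}=(M(u)^{-1}M(w))_{21},\\
 M(u)_{12}=(M(w)M(v)^{-1})_{12}.
\end{gathered}
\end{equation}
So (R) implies them. By inspection, so do (X) and (Y).

Conversely, assume the three equations. Substitute (\ref{e1}) into the other two. They
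then say that the vectors in each of the following rows are linearly dependent:
\begin{equation}\label{eq:vectors}
\begin{array}{lll}
 \bigl(D(u),\ b_1(w)-b_1(u)a_1(v)\bigr)&\text{and}&\bigl(a_1(u),\ b_1(v)\bigr),\\[2pt]
 \bigl(D(v),\ b_2(w)-a_1(u)b_2(v)\bigr)&\text{and}&\bigl(a_1(v),\ b_2(u)\bigr).
\end{array}
\end{equation}
Suppose that in both rows the left vector is a multiple of the right one, and call the
multipliers $a_1^\ast(u)$ and $a_1^\ast(v)$. Then $M(u)$ and $M(v)$ are defined. Their
product has the entries $a_1(w)$, $-b_2(w)$, $b_1(w)$ in the required places, and has
determinant $C(w)$. Taking its last entry as $a_1^\ast(w)$ gives (R). Otherwise one of
the right vectors is zero, and the equations reduce to (X) or (Y).

Finally let $u,w,v\in S^\dagger$. If $(a_1(u),b_1(v))=0$, then (X) holds, so
$D(u)=D(w)=0$. Hence $b_2(w)\neq0$ and
\[ b_1(w)b_2(w)=C(u)C(v)=b_1(u)b_2(u)C(v)=b_1(u)a_1(v)b_2(w). \]
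So the left vector in the first row of (\ref{eq:vectors}) is also zero. Likewise, if
$(a_1(v),b_2(u))=0$, then $D(v)=D(w)=0$ and
\[ b_1(w)b_2(w)=C(u)b_1(v)b_2(v)=a_1(u)b_1(w)b_2(v), \]
so the left vector in the second row is zero. The multipliers therefore always exist.
\end{proof}

\begin{corollary}\label{cor:linear}
The normalized solutions in $S^\dagger$ are exactly the triples
$(\pi(g),\pi(gh),\pi(h))$ with $g,h,gh\in Z$. A solution in $S$ for which $u$ and $v$
have nonzero $a$-weights lies in $S^\dagger$.
\end{corollary}

\begin{proof}
Both statements follow from Proposition~\ref{prop:linear}. In the second, (X) and (Y)
are excluded.
\end{proof}

\section{The Universal Six-Vertex Groupoid}

The group $G$ acts on the quadric compactification of $\operatorname{SL}(2)$,
\[ Q=\{[X:t]\in\PP(\operatorname{Mat}_2\oplus\CC)\mid\det X=t^2\},
 \qquad g\cdot[X:t]=[M_2XM_1^{-1}:t]. \]
We identify $X\in\operatorname{SL}(2)$ with $[X:1]$. The closures of the two root
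subgroups are lines $\ell_1,\ell_2\subset Q$, which we parametrize by $d\in\PP^1$:
\[ \ell_1(d)=\begin{pmatrix}1&-d\\0&1\end{pmatrix},\quad
   \ell_2(d)=\begin{pmatrix}1&0\\-d&1\end{pmatrix},\quad
   \ell_1(\infty)=[E_{12}:0],\quad \ell_2(\infty)=[E_{21}:0]. \]

\begin{definition}
Let $\GG$ be the restriction to $\ell_1\times\ell_2\cong\PP^1\times\PP^1$ of the action
groupoid of $G$ on $Q\times Q$.
\end{definition}

Regard $d\in\PP^1$ as the line in $\CC^2$ spanned by $(d,1)$, or by $(1,0)$ if
$d=\infty$. For $g\in Z$ put
\[ \xi_1(g)=(a_2-a_1^\ast,\ b_1),\qquad \xi_2(g)=(a_1-a_2^\ast,\ b_2). \]

\begin{lemma}\label{lem:arrows}
If $g\in G$ carries a point of $\ell_1$ into $\ell_1$ and a point of $\ell_2$ into
$\ell_2$, then $g\in Z$. For $g\in Z$ we have $g\cdot\ell_i(d)\in\ell_i$ if and only if
$\xi_i(g)\in d$. Thus
\[ \GG=\{(g,d_1,d_2)\mid g\in Z,\ \xi_1(g)\in d_1,\ \xi_2(g)\in d_2\}. \]
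\end{lemma}

\begin{proof}
Write $M_1,M_2$ as in (\ref{eq:M}), but with $\tilde b_1,\tilde b_2$ in $M_2$. For
finite $d$, the matrix $M_2\ell_1(d)M_1^{-1}$ has determinant $1$, so it lies on $\ell_1$
exactly when its bottom row is $(0,1)$. This means that $M_2\ell_1(d)$ and $M_1$ have
the same bottom row, that is, $\tilde b_1=b_1$ and $a_2-a_1^\ast=db_1$. For $d=\infty$
we need $M_2E_{12}M_1^{-1}$ to be a multiple of $E_{12}$, that is, $\tilde b_1=b_1=0$.
For $\ell_2$ use top rows and $E_{21}$.
\end{proof}

Define $\pi(g,d_1,d_2)=\pi(g)$. By Corollary~\ref{cor:linear} this is a groupoid
parametrized Yang-Baxter equation. Every vector lies on a line, so its image is
$S^\dagger$.

\begin{lemma}\label{lem:dep}
If $g,h,gh^{-1}\in Z$, then $\xi_i(g)$ and $\xi_i(h)$ are linearly dependent for $i=1,2$.
\end{lemma}

\begin{proof}
The lower left entries of $C(h)M_1(gh^{-1})$ and $C(h)M_2(gh^{-1})$ are
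\[ b_1(g)a_1^\ast(h)-a_1^\ast(g)b_1(h),\qquad b_1(g)a_2(h)-a_2(g)b_1(h). \]
Their difference is $\det(\xi_1(g),\xi_1(h))$. In the same way the upper right entries
differ by $\det(\xi_2(g),\xi_2(h))$.
\end{proof}

\begin{proof}[Proof of Theorem A (i) and (ii)]
A normalized solution in $S^\dagger$ comes from $g,h,gh\in Z$. By Lemma~\ref{lem:dep}
there are lines $d_i$ containing both $\xi_i(gh)$ and $\xi_i(h)$. So $(gh,d)$ and
$(h,d)$ are arrows with the same source. The arrow $(gh,d)\star(h,d)'$ has first
component $g$, which proves (i).

If $u\in S^\dagger$ and $a_i(u)=0$, then $N=a_ib_i=0$. So the hypothesis of (ii) forces
$a_1a_2\neq0$, and the frame is unique. Moreover $a_i\xi_i=(N,a_ib_i)\neq0$ determines
$d_i$. For two such matrices, any solution $w\in S$ is in $S^\dagger$ by
Corollary~\ref{cor:linear}. Now apply (i) and the uniqueness of the lifts.
\end{proof}

\begin{proof}[Proof of Theorem A (iii)]
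Divide each $\rho(g)$ by its weight $c_1$. Then every solution
$(\rho(g),\rho(g\star h),\rho(h))$ is normalized. We suppress $\rho$ when writing
weights and triples.

Let $e$ be an identity arrow. The triple $(e,e,e)$ gives $c_2(e)=1$, then $b_i(e)=0$ by
(\ref{e2}), and $a_i(e)\in\{0,1\}$ by (\ref{e1}).

Suppose that $a_i(e)=0$ for some $e$, and let $j=3-i$. If $g\star e$ is defined, then
(\ref{e1}) and (\ref{e3}) for $(g,g,e)$ give $a_i(g)=b_j(g)=0$. Hence
$a_i(g\star g')=0$ by (\ref{e1}). Since $\HH$ is connected, $a_i$ vanishes on all
identities, and so $a_i=b_j=0$ on all arrows. Equation (\ref{e2}) for
$(g\star g',g,g)$ gives $b_i(g)=0$ too. This is the first alternative.

We may now assume that every identity maps to $I$. Equations (\ref{e2}) and (\ref{e1})
for $(g,g\star g',g')$ give
\[ b_i(g')=-b_i(g)/C(g),\qquad C(g)a_i(g)a_i(g')=D(g). \]
So $a_i^\ast(g)=C(g)a_i(g')$ is a frame on $\rho(g)$. It defines $\hat\rho:\HH\to Z$
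with $\hat\rho(g')=\hat\rho(g)^{-1}$.

We claim that $\hat\rho$ is a homomorphism to $G$. Let $k=g\star h$. Apply the three
identities (\ref{eq:entries}) to the triples $(g,k,h)$, $(g',h,k)$ and $(k,g,h')$
respectively. They show that $M_1(k)$ and $M_1(g)M_1(h)$ agree in positions $11$, $21$
and $12$. The first identity for $(h',k',g')$ shows that their inverses agree in
position $11$. As their determinants are equal, the matrices agree in position $22$.
The argument for $M_2$ is symmetric.

It remains to define $\Phi$ on objects. Fix an object $o$, and let
$X=\{\hat\rho(g)\mid\Delta(g)=o\}$. Then $XX^{-1}\subset Z$, so by Lemma~\ref{lem:dep}
the set $\xi_i(X)$ lies on a line $d_i$. If $\xi_i(X)=\{0\}$, choose $d_i=\infty$.

Every loop $k$ at $o$ fixes $\ell_i(d_i)$. This is clear if $d_i=\infty$. Otherwise
$\hat\rho(k)\cdot\ell_i(d_i)=\ell_i(f)$ for some $f$. Since $X\hat\rho(k)=X$, all of $X$
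carries $\ell_i(f)$ into $\ell_i$. Lemma~\ref{lem:arrows} gives $\xi_i(X)\subset f$, so
$f=d_i$.

Therefore, for an arrow $g$ from $o$ to $x$, the point
$d(x)=\hat\rho(g)\cdot(\ell_1(d_1),\ell_2(d_2))$ of $\ell_1\times\ell_2$ depends only on
$x$. The map $\Phi(g)=(\hat\rho(g),d(\Delta(g)))$ is the required homomorphism.
\end{proof}

The next result completes the proof of Theorem~A.

\begin{proposition}\label{prop:orbits}
The variety $\GG$ is irreducible of dimension $6$. Its orbits on $\PP^1\times\PP^1$ and
the dimensions of their isotropy groups are as follows.
\[
\begin{array}{|l|c|l|}\hline
\text{orbit}&\text{isotropy}&\text{description}\\ \hline
d_1d_2=\delta,\quad\delta\in\CC^\times&3&\text{the blocks of }\GG_{\mathrm{nf}}\\
(0,0)&5&\text{the free-fermionic group}\\
\{d\in\CC^2\mid d_1d_2=0,\ d\neq0\}&3&\text{see Example~\ref{ex:new}}\\
\CC^\times\times\{\infty\};\quad\{\infty\}\times\CC^\times&3&\text{the five-vertex groupoids}\\
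(0,\infty);\quad(\infty,0)&4&\text{free-fermionic five-vertex groups}\\
(\infty,\infty)&4&\text{invertible diagonal matrices}\\ \hline
\end{array}
\]
\end{proposition}

\begin{proof}
For $d\in\CC^2$ let
\[ K(d)=\ell_1(d_1)^{-1}\ell_2(d_2)=\begin{pmatrix}1-d_1d_2&d_1\\-d_2&1\end{pmatrix}. \]
The equations $M_2\ell_i(d_i)=\ell_i(f_i)M_1$ show that the arrows from $d$ to $f$
correspond to the pairs $(M_1,c_1)$ with $M_1K(d)M_1^{-1}=K(f)$. The matrix $K(d)$ has
determinant $1$ and trace $2-d_1d_2$, and is scalar only for $d=0$. A nonscalar
$2\times2$ matrix is determined up to conjugacy by its characteristic polynomial, and
its centralizer is connected of dimension $2$. This gives the first three rows.

The arrows with source $(d_1,\infty)$, $d_1\in\CC$, are the invertible matrices with
$b_2=0$ and $N=a_1b_1d_1$. The upper right entry of
$M_2\ell_1(d_1)=\ell_1(f_1)M_1$ shows that the target is $(d_1a_1/a_2,\infty)$. The case
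$(\infty,d_2)$ is symmetric, and the last row is clear from Lemma~\ref{lem:arrows}.

Locally $\GG$ is defined by four equations in the smooth tenfold
$G\times\PP^1\times\PP^1$, so each component has dimension at least $6$. By the table,
the arrows with source outside $(\CC^\times)^2$ form a set of dimension $5$. The
remaining arrows map onto the irreducible threefold $\{d_1d_2=f_1f_2\neq0\}$, with
irreducible fibers of dimension $3$. Hence there is only one component.
\end{proof}

Over $(\CC^\times)^2$, eliminating the $a_i^\ast$ from Lemma~\ref{lem:arrows} leaves the
equations $N=a_1b_1d_1=a_2b_2d_2$ that define $\GG_{\mathrm{nf}}$ in \cite{BN}. Over
$\CC^\times\times\{\infty\}$ we obtain the five-vertex groupoid of that paper. So its
separately constructed groupoids are all pieces of the closure of $\GG_{\mathrm{nf}}$.
The third row of the table is a further piece.

\begin{example}\label{ex:new}
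List the weights as $(a_1,a_2,b_1,b_2,c_1,c_2)$, and let
\[ u=(1,0,1,1,1,1),\qquad v=(0,1,1,1,1,1),\qquad w=(-1,-1,0,z,1,1). \]
With $a_2^\ast(u)=a_1^\ast(v)=z-1$ and $a_1^\ast(u)=a_2^\ast(v)=0$, we find
$M_i(u)M_i(v)=M_i(w)$. So $\yb{u,w,v}=0$ for every $z$. All three matrices are
free-fermionic, but the free-fermionic group law gives only $z=2$. For $z\neq2$ the
solution lies in none of the groupoids of \cite{BN}. In $\GG$ it is the composition of
an arrow from $(2-z,0)$ to $(0,2-z)$ with an arrow back.
\end{example}

\section{The Colored Groupoids}

Now let $n\geqslant3$. Consider the nonzero families
$m=(\alpha_i,\beta_{ij},\gamma_{ijk})$ of complex numbers, with $\gamma$ alternating in
its indices, for which
\begin{equation}\label{eq:object}
 \gamma_{ijk}^2=\kappa,\qquad \alpha_i^2-\beta_{ij}\beta_{ji}=\kappa
\end{equation}
for some $\kappa$ independent of $i,j,k$. The objects of $\GG_n$ are the projective
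classes $[m]$. The torus $(\CC^\times)^n$ acts on the families by
$t\cdot m=(\alpha_i,\beta_{ij}t_j/t_i,\gamma_{ijk})$.

\begin{definition}
An arrow of $\GG_n$ is a pair $(u,[m])$ with $u\in S_n$, such that
\begin{equation}\label{eq:param}
 a_j(u)=t_j(x+y\alpha_j),\qquad b_{ij}(u)=t_jy\beta_{ij},\qquad
 P_{ijk}(u)=t_j(x+y\gamma_{ijk})
\end{equation}
for some \textit{parameters} $t\in(\CC^\times)^n$ and $x,y\in\CC$. Its source is $[m]$,
its target is $[t\cdot m]$, and $\pi(u,[m])=u$.
\end{definition}

By (\ref{eq:PP}),
\begin{equation}\label{eq:Ct}
 C_{ij}(u)=t_it_j(x^2-\kappa y^2).
\end{equation}
So $x^2-\kappa y^2\neq0$, and since $n\geqslant3$, the matrix $u$ determines $t$ up to a
common factor. Given $t$, it determines $x=(P_{ijk}+P_{kji})/2t_j$, and then $ym$. Thus
for fixed $m$ the parameters are unique up to
$(t,x,y)\mapsto(\mu t,x/\mu,y/\mu)$. Moreover $u$ determines $[m]$ unless $y=0$, in
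which case $u$ is diagonal.

Let $v$ have parameters $(t,x_2,y_2)$ relative to $m$, and let $u$ have parameters
$(s,x_1,y_1)$ relative to $t\cdot m$. Their product is $(w,[m])$, where
$c_{ij}(w)=c_{ij}(u)c_{ij}(v)$ and $w$ has parameters $(st,x_3,y_3)$ with
\begin{equation}\label{eq:law}
 x_3=x_1x_2+\kappa y_1y_2,\qquad y_3=x_1y_2+y_1x_2 .
\end{equation}
The last condition in (\ref{eq:param}) holds for $w$ because $\gamma_{ijk}^2=\kappa$.
Rescaling $m$ or the parameters does not change $w$. Since (\ref{eq:law}) is
multiplication of the units $x+y\epsilon$ in $\CC[\epsilon]/(\epsilon^2-\kappa)$, we
have a groupoid. Its identities are $(I,[m])$, and inverses are obtained by inverting
$c_{ij}$, $t_j$ and $x+y\epsilon$.

\begin{proposition}\label{prop:colored}
The map $\pi:\GG_n\to S_n$ is a groupoid parametrized Yang-Baxter equation.
\end{proposition}

\begin{proof}
We check Lemma~\ref{lem:eqs}, with $\lambda_{ij}=1$ and
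\[ b_{ij}(u)=\frac{s_jt_j}{t_i}y_1\beta_{ij},\qquad b_{ij}(v)=t_jy_2\beta_{ij},\qquad
   b_{ij}(w)=s_jt_jy_3\beta_{ij}. \]
Equations (\ref{e4}) are immediate. Using (\ref{eq:Ct}) and removing common factors,
(\ref{e1}), (\ref{e2}) and (\ref{e3}) follow from
\begin{gather*}
 x_3+y_3\alpha_i=(x_1+y_1\alpha_i)(x_2+y_2\alpha_i)-y_1y_2\beta_{ij}\beta_{ji},\\
 x_1y_3-y_1x_3=(x_1^2-\kappa y_1^2)y_2,\qquad x_2y_3-y_2x_3=(x_2^2-\kappa y_2^2)y_1,
\end{gather*}
which hold by (\ref{eq:object}) and (\ref{eq:law}). Equations (\ref{e5}) and (\ref{e6})
follow from $y_3=(x_1\pm y_1\gamma_{ijk})y_2+y_1(x_2\mp y_2\gamma_{ijk})$. Finally
$b_{ij}(u)b_{ji}(v)=s_jt_jy_1y_2(\alpha_j^2-\kappa)$ does not depend on $i$, which gives
(\ref{e7}).
\end{proof}

\begin{lemma}\label{lem:full}
Let $u,w,v\in S_n$ be nondiagonal with $\yb{u,w,v}=0$. If one of them has all
$b_{ij}\neq0$, then all three do.
\end{lemma}

\begin{proof}
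Transposing gives $\yb{v^T,w^T,u^T}=0$, so $u$ and $v$ play symmetric roles.

Suppose that $v$ has all $b_{ij}\neq0$. By (\ref{e4}), $b_{ij}(w)=s_jb_{ij}(v)$, and
some $s_k\neq0$. If $s_j=0$, choose $i\neq j,k$. The second equation in (\ref{e4}) gives
$b_{ij}(u)=0$, contradicting (\ref{e2}). So $w$ has all $b_{ij}\neq0$.

Suppose that $w$ has all $b_{ij}\neq0$. By (\ref{e4}), $b_{ij}(u)=\mu_ib_{ij}(w)$ and
$b_{ij}(v)=\nu_jb_{ij}(w)$. By (\ref{e2}), $\lambda_{ij}C_{ij}(u)\nu_j$ is independent of
$j\neq i$. As $n\geqslant3$, if one $\nu_j$ vanished then all would. So $v$ has all
$b_{ij}\neq0$, and by symmetry so does $u$.
\end{proof}

\begin{proof}[Proof of Theorem B]
It remains to lift a solution to $\GG_n$. By Lemma~\ref{lem:full} all $b$-weights are
nonzero. By (\ref{e4}) there are nonzero $s_j,t_i$ with
\[ b_{ij}(w)=t_ib_{ij}(u)=s_jb_{ij}(v). \]
Equations (\ref{e2}) and (\ref{e3}) become
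\begin{equation}\label{eq:F}
 \frac{a_i(u)}{s_i}-\frac{a_i(w)}{s_it_i}=\frac{\lambda_{ij}C_{ij}(u)}{s_is_j},\qquad
 \frac{a_i(v)}{t_i}-\frac{a_i(w)}{s_it_i}=\frac{\lambda_{ij}C_{ij}(v)}{t_it_j}.
\end{equation}
In each, the left side depends only on $i$ and the right side is symmetric in $i,j$. So
they are nonzero constants, say $F_1$ and $F_2$. Put
\[ p_{ijk}=\frac{P_{ijk}(u)}{\lambda_{ik}s_j},\qquad
   q_{ijk}=\frac{P_{ijk}(v)}{\lambda_{ik}t_j}. \]
By (\ref{eq:PP}), both $p_{ijk}p_{jik}$ and $p_{ijk}p_{ikj}$ equal
$F_1/(\lambda_{ij}\lambda_{jk}\lambda_{ik})$. Hence $p$ is invariant under cyclic
permutations of its indices. The same holds for $q$, with $F_2$ in place of $F_1$. Now
(\ref{e5}) reads
\[ 1=\lambda_{ik}\lambda_{jk}(p_{ijk}+q_{jik}). \]
Permuting $i,j,k$ cyclically gives $\lambda_{jk}=\lambda_{ij}$. So all the $\lambda_{ij}$
are equal.

Rescale $w$ to make them $1$, and use the same notation for the new triple. Then
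\[ p_{ijk}p_{jik}=F_1,\qquad q_{ijk}q_{jik}=F_2,\qquad q_{ijk}=1-p_{jik}. \]
It follows that $p_{ijk}+p_{jik}=1+F_1-F_2$. Call this constant $2x_1$, and put
\[ x_2=1-x_1,\qquad \gamma_{ijk}=p_{ijk}-x_1,\qquad \kappa=x_1^2-F_1. \]
Then $\gamma$ is alternating, $\gamma_{ijk}^2=\kappa$, $q_{ijk}=x_2+\gamma_{ijk}$ and
$F_2=x_2^2-\kappa$. Take $y_1=y_2=1$. Then (\ref{eq:law}) gives $y_3=1$ and
$x_3=x_1x_2+\kappa$, so that $F_1+x_3=x_1$ and $F_2+x_3=x_2$. Define
\[ \alpha_i=\frac{a_i(w)}{s_it_i}-x_3,\qquad \beta_{ij}=\frac{b_{ij}(v)}{t_j}. \]
By (\ref{eq:F}), $a_i(u)=s_i(x_1+\alpha_i)$ and $a_i(v)=t_i(x_2+\alpha_i)$. Equation
(\ref{e1}) becomes
\[ x_3+\alpha_i=(x_1+\alpha_i)(x_2+\alpha_i)-\beta_{ij}\beta_{ji}, \]
that is, $\alpha_i^2-\beta_{ij}\beta_{ji}=\kappa$. Thus $m=(\alpha,\beta,\gamma)$ defines
an object. The matrix $v$ has parameters $(t,x_2,1)$ relative to $m$, the matrix $u$ has
parameters $(s,x_1,1)$ relative to $t\cdot m$, and $w$ is their product.
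\end{proof}

We can now separate the solvability conditions of \cite{Add}.

\begin{corollary}\label{cor:separate}
Let $w,v\in S_n$ have all weights nonzero. There is a nonzero ice-type matrix $u$ with
$\yb{u,w,v}=0$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $w=\pi(g)$ and $v=\pi(h)$ for arrows of $\GG_n$ with $\Delta(g)=\Delta(h)$.
\item[(b)] For each $j$, the vector $(a_j,b_{ij},P_{ijk})_{i,k}$ defines the same
projective point for $w$ as for $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $u$ be a solution with $c_{ij}(u)=0$. The fourth, third and first lines of
(\ref{table}) show in turn that $u$ vanishes on the colors $i,j$. The seventh line then
gives $c_{ik}(u)=0$ for all $k$. Repeating the argument gives $u=0$. So a nonzero
solution lies in $S_n$.

If $u$ is not diagonal, Theorem~B gives (a). If $u$ is diagonal, (\ref{e7}) shows that
$\lambda_{ij}$ is constant, and we rescale $u$ to make it $1$. By (\ref{e4}),
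$b_{ij}(w)=s_jb_{ij}(v)$. Then (\ref{e5}) gives $P_{ijk}(u)=s_j$, equation (\ref{e2})
gives $a_j(u)=s_j$, and (\ref{e1}) gives $a_j(w)=s_ja_j(v)$. This is (b).

Conversely, in case (a) take $u=\pi(g\star h')$. In case (b), with ratios $s_j$, take $u$
diagonal with $a_j(u)=s_j$ and $c_{ij}(u)=c_{ij}(w)/c_{ij}(v)$. Then $P_{ijk}(u)=s_j$ and
$C_{ij}(u)=s_is_j$, and the equations of Lemma~\ref{lem:eqs} hold.
\end{proof}

\begin{proposition}\label{prop:ps}
For a solution as in Theorem~B, the colors can be renumbered so that each of the three
matrices has the form
\[ a_j=t_j(x+y\alpha_j),\qquad b_{ij}=t_jy\beta_{ij},\qquad
   c_{ij}=t_j\frac{g_i}{g_j}\bigl(x+y\gamma_0\operatorname{sgn}(j-i)\bigr), \]
where $\gamma_0^2=\kappa$ and $g_i\in\CC^\times$.
\end{proposition}

\begin{proof}
Suppose that $\kappa\neq0$, and write $\gamma_{ijk}=\gamma_0\varepsilon_{ijk}$ with
$\varepsilon_{ijk}=\pm1$. The number $\zeta=(x+y\gamma_0)/(x-y\gamma_0)$ is not $1$ for
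any of the three matrices, and $\zeta(w)=\zeta(u)\zeta(v)$. So $\zeta^2\neq1$ for at least
one of them. For distinct $i,j,k,l$, the identity $P_{jkl}P_{ijl}=P_{ikl}P_{ijk}$ gives
$\zeta^\nu=1$, where
\[ 2\nu=\varepsilon_{jkl}+\varepsilon_{ijl}-\varepsilon_{ikl}-\varepsilon_{ijk}. \]
Since $|\nu|\leqslant2$, we get $\nu=0$.

Order the colors by putting $1$ first, and putting $i$ before $j$ if
$\varepsilon_{1ij}=1$. The relation
$\varepsilon_{ijk}=\varepsilon_{1ij}+\varepsilon_{1jk}-\varepsilon_{1ik}$ shows that this
is a linear order. After renumbering, it also shows that
$\varepsilon_{ijk}=\operatorname{sgn}(j-i)+\operatorname{sgn}(k-j)-\operatorname{sgn}(k-i)$.
If $\kappa=0$, use any order. In both cases the ratios $f_{ij}$ of $c_{ij}$ to
$t_j(x+y\gamma_0\operatorname{sgn}(j-i))$ satisfy $f_{ij}f_{jk}=f_{ik}$. Hence
$f_{ij}=g_i/g_j$.
\end{proof}

Scale $m$ so that $\beta_{ij}\beta_{ji}=1$. Then $\gamma_0=\sinh\eta$ and
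$\alpha_j=\pm\cosh\eta$ for some $\eta$. If $\gamma_0\neq0$, we may take
$x=\sinh\eta\cosh z$ and $y=\sinh z$. Apart from the twists $t$ and $g$, the weights are
\[ a_j=\sinh(\eta\pm z),\qquad b_{ij}=\beta_{ij}\sinh z,\qquad
   c_{ij}=e^{z\operatorname{sgn}(j-i)}\sinh\eta, \]
which are those of \cite{PS}. The case $\gamma_0=0$ is their rational limit.

\begin{remark}\label{rem:xxc}
The hypotheses of Theorem~B cannot be dropped. Diagonal matrices must be excluded
because $\yb{u,u,I}=0$ for every $u$. For the condition on the $b$-weights, take a
normalized six-vertex solution with nonzero weights. Split its first color into several,
and let the matrices act as the scalar $a_1$ on any pair of these new colors. This is the
construction of Maassarani~\cite{Maa}. The result is again a solution, since the new
colors never change their relative order. But $\lambda_{ij}$ takes the two different
values $1$ and $a_1(w)/(a_1(u)a_1(v))$, so it is not a composition in $\GG_n$.
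\end{remark}

\section{Associativity}

We begin as in the heuristic argument of \cite{BBF}, by moving a Yang-Baxter commutator
past a fourth line. Where that argument assumes a uniqueness statement, we study the
image of the commutator. The reduction from three tensor factors to two is similar in
spirit to an argument of Kang, Kashiwara, Kim and Oh~\cite{KKKO}.

\begin{proof}[Proof of Theorem C]
Put $r^{qp}=(r^{pq})^{-1}$, which is again in $S_n$. For invertible matrices, the equation
$\yb{u,w,v}=0$ is equivalent to $\yb{u^{-1},v,w}=0$ and to $\yb{w,u,v^{-1}}=0$. So each of
the four equations is unchanged by permuting its three indices. We may therefore assume
that $\yb{r^{pq},L^p,L^q}=0$ for distinct $p,q\leqslant3$, where $L^p=r^{p4}$. We must
show that $E=\yb{r^{12},r^{13},r^{23}}$ is zero.

First restrict to two colors. An invertible six-vertex matrix has a unique frame, so it
defines an element $\bar u$ of $G$ modulo the scalars $(\mu I,\mu I,\mu,\mu)$. By
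Corollary~\ref{cor:linear}, the equation $\yb{u,w,v}=0$ is equivalent to
$\bar w=\bar u\bar v$. Thus $\bar r^{pq}=\bar L^p(\bar L^q)^{-1}$, and
$\bar r^{13}=\bar r^{12}\bar r^{23}$. So $E$ kills every word with at most two colors.

Call a tensor \textit{homogeneous} if it is a combination of rearrangements of one word.
The image $W$ of $E$ is spanned by homogeneous tensors with three distinct colors. Let
$W'$ be the smallest subspace of $V\otimes V$ with $W\subset W'\otimes V$. It is spanned
by homogeneous tensors with two distinct colors. We will show that $W'=0$.

On $V^{\otimes4}$ put $T^{pqs}=L^p_{34}L^q_{23}L^s_{12}$. Our hypotheses give
\[ r^{pq}_{23}\,T^{pqs}=T^{qps}\,r^{pq}_{34},\qquad
   r^{qs}_{12}\,T^{pqs}=T^{psq}\,r^{qs}_{23}. \]
Applying these three times to each term of $E$ yields
$(E\otimes I_V)T^{123}=T^{321}(I_V\otimes E)$. Hence
$T^{321}(V\otimes W)\subset W\otimes V$, and so
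\[ L^2_{23}L^1_{12}(V\otimes W)\subset(L^3_{34})^{-1}(W\otimes V)
   \subset W'\otimes V\otimes V. \]
Contracting the last factor with linear forms gives
\begin{equation}\label{eq:slice}
 w_{23}v_{12}(V\otimes W')\subset W'\otimes V,\qquad\text{where }w=L^2,\ v=L^1 .
\end{equation}

Suppose that $W'\neq0$. After renaming colors it contains a nonzero
$\phi=\phi_1e_{12}+\phi_2e_{21}$, where $e_{12}=e_1\otimes e_2$, etc. From now on we
restrict to these two colors. The tensor $w_{23}v_{12}(e_1\otimes\phi)$ equals
\begin{multline*}
 \bigl(\phi_1a_1(v)c_1(w)+\phi_2c_1(v)b_1(w)\bigr)e_{112}\\
 +\bigl(\phi_1a_1(v)b_2(w)+\phi_2c_1(v)c_2(w)\bigr)e_{121}
 +\phi_2b_2(v)a_1(w)e_{211}.
\end{multline*}
By (\ref{eq:slice}) its first coefficient vanishes, since $e_{11}$ does not occur in
$W'$. So $\phi$ is unique up to a scalar, and we may take $\phi_1=c_1(v)b_1(w)$ and
$\phi_2=-a_1(v)c_1(w)\neq0$. By (\ref{eq:slice}) again, the tensor is
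$\chi\,\phi\otimes e_1$ for some $\chi$. The coefficient of $e_{211}$ gives
$\chi=b_2(v)a_1(w)$. That of $e_{121}$ then gives
$-a_1(v)D(w)=b_2(v)a_1(w)b_1(w)$, or
\[ b_1(w)b_2(v)+a_1^\ast(w)a_1(v)=0. \]
The left side is the lower right entry of $C(v)M_1(w)M_1(v)^{-1}$. Since
$\yb{r^{21},w,v}=0$, this matrix is a nonzero multiple of $M_1(r^{21})$. Therefore
$a_1^\ast(r^{21})=0$, so $D(r^{21})=0$. This contradicts the invertibility of $r^{21}$.
\end{proof}

In \cite{BBF} one considers a set $\mathcal R\subset\End(V\otimes V)$, closed under
scalars, such that for nonzero $u,v\in\mathcal R$ there is a nonzero $w\in\mathcal R$,
unique up to a scalar, with $\yb{u,w,v}=0$. This defines a composition $w=u\circ v$ on
$\PP(\mathcal R)$.

\begin{corollary}
If the nonzero elements of $\mathcal R$ are invertible matrices in $S_n$, then $\circ$ is
associative.
\end{corollary}

\begin{proof}
Given $r^{12},r^{23},r^{34}$, put $r^{13}=r^{12}\circ r^{23}$,
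$r^{24}=r^{23}\circ r^{34}$ and $r^{14}=r^{13}\circ r^{34}$. Theorem~C gives
$r^{14}=r^{12}\circ r^{24}$.
\end{proof}

Some hypothesis on $\mathcal R$ is necessary, even when $\PP(\mathcal R)$ is connected.

\begin{example}\label{ex:counter}
Let $V=\CC^2$ and let $\tau$ be the flip on $V\otimes V$. For $z\in\CC^2$ put
\[ A_z=\begin{pmatrix}z_1&z_2\\z_2&-z_1\end{pmatrix},\qquad
   J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad u_z=(A_z\otimes J)\tau . \]
Then $JA_z=-A_zJ$ and $A_xA_z+A_zA_x=2(x\cdot z)I$, where $x\cdot z=x_1z_1+x_2z_2$. Moving
the flips to the right, $\yb{u_x,u_z,u_y}$ is the product of
\[ A_xA_z\otimes JA_y\otimes J^2-A_zA_x\otimes A_yJ\otimes J^2
   =2(x\cdot z)\,I\otimes JA_y\otimes J^2 \]
with a permutation of the tensor factors. For $y\neq0$ this vanishes exactly when
$x\cdot z=0$. So the plane $\mathcal R=\{u_z\}$ satisfies the hypotheses of \cite{BBF},
and the composition on $\PP(\mathcal R)=\PP^1$ is $x\circ y=x^\perp$. Thus
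\[ (x\circ y)\circ z=x,\qquad x\circ(y\circ z)=x^\perp . \]
These differ whenever $x\cdot x\neq0$, which is the condition for $u_x$ to be invertible.
\end{example}

\end{document}
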